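# Desingularizing special Lagrangians in degenerating Calabi–Yau manifolds: all dimensions and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We glue asymptotically conical special Lagrangians into a conically singular one while the ambient Calabi–Yau manifold is itself desingularized. In every dimension $m\ge3$, and for all decay rates above a sharp spectral threshold, the gluing is possible if and only if finitely many period conditions hold. For slower rates it can fail, but it succeeds after a finite-dimensional change of the Kähler potential. As an application, real loci of nodal Calabi–Yau hypersurfaces deform to smooth special Lagrangians in all nearby fibres of complex smoothing pencils.

## 1. Introduction

### 1.1 Previous results

Let $N_0$ be a special Lagrangian (SL) with conical singularities at the conical singular points of a Calabi–Yau $m$-fold $M_0$. One glues an asymptotically conical pair $L\subset Y$ into $N_0\subset M_0$ at a small scale $t$ and seeks a nearby smooth SL. Chan [C1, Thm. 9.1] obtained one under these assumptions:

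- $m=3$, and $Y$ approaches its cone at a rate $\lambda<-3$;
- $L$ lies within $O(r^\kappa)$ of its cone, with $\kappa<-3/2$;
- the regular part of $N_0$ is connected;
- $M_0$ and $N_0$ approach their cones at power rates.

The sequel [C2] treats $\lambda=-3$, still for $m=3$. These are the best results I know for singular $M_0$. Hein and Sun [HS] construct SL vanishing cycles in all dimensions, but these stay inside the bubble $Y$.

For *smooth* $M_0$ the theory is due to Joyce [J3, J4]; see also Pacini [P]. The strongest version is Imagi's [I]. It gives necessary and sufficient cohomological conditions for all $m\ge3$, assuming $\kappa\le-1$, power rates at the singular points, and an ambient structure varying by $O(t^\vartheta)$ with $\vartheta>2$.

### 1.2 Setting

Throughout, $m\ge3$ and homology has real coefficients. An *almost Calabi–Yau* structure $(\omega,\Omega)$ is a Kähler structure with a holomorphic volume form. It is *Calabi–Yau* if $|\Omega|$ is locally constant. An immersion $f$ of an oriented $m$-manifold is SL if $f^*\omega=0$, $f^*\operatorname{Im}\Omega=0$ and $f^*\operatorname{Re}\Omega>0$.

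Each space below has a radius function $\rho$, equal to $r$ on conical regions. We write $T=O(w)$ if $\rho^k|\nabla^kT|\le C_kw$ for **all** $k$, uniformly in $t$. The symbol $o(w)$ also includes all derivatives.

**The ambient spaces.** Fix $\sigma\in(0,2]$. Let $V=(0,\infty)\times\Gamma$ be a Calabi–Yau cone, where $\Gamma$ is closed and has one component for each singular point. Let $M^\circ$ and $Y$ be almost Calabi–Yau manifolds, each the union of a compact set and a conical region:

- $M^\circ$ contains $\{r<2\}\subset V$, and $(\omega_0,\Omega_0)=(\omega_V,\Omega_V)+o(1)$ as $r\to0$;
- $Y$ contains $\{r>1/2\}\subset V$, and $(\omega_Y,\Omega_Y)=(\omega_V,\Omega_V)+O(r^{-\sigma})$.

Form $M_t$ from $M^\circ\setminus\{r<t\}$ and $Y\setminus\{r>1/t\}$ by identifying $\{t\le r\le1\}$ with $\{1\le r\le1/t\}$ through dilation. Put $\rho=r\in[t,1]$ on this *neck*, $\rho=t$ on the remaining *core* of $Y$, and $\rho=1$ on the core of $M^\circ$. The parameter $t$ ranges over any set accumulating at $0$.

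**Definition.** Almost Calabi–Yau structures $(\omega_t,\Omega_t)$ on $M_t$, with metrics $g_t$, form a *degeneration of order $\sigma$* if:

- **(D1)** $(\omega_t,\Omega_t)=(\omega_0,\Omega_0)+O((t/\rho)^\sigma)$ on $M^\circ\setminus\{r<t\}$;
- **(D2)** $(t^{-2}\omega_t,t^{-m}\Omega_t)\to(\omega_Y,\Omega_Y)$ smoothly on compact subsets of $Y$.

**The special Lagrangians.** Let $\iota:C=(0,\infty)\times\Sigma\to V$ be an immersed SL cone, with $\Sigma$ closed and nonempty. Let $f_0:N^\circ\to M^\circ$ and $f_L:L\to Y$ be SL immersions which, outside compact sets, are normal graphs $\exp_\iota v_0$ and $\exp_\iota v_L$ over $C$. We require $v_0=o(r)$ as $r\to0$ and $v_L=o(r)$ as $r\to\infty$. We say $L$ *has order $\sigma$* if $v_L=O(r^{1-\sigma})$, so that Chan's $\kappa$ is $1-\sigma$.

Glue $N^\circ$ and $L$ in the same way to get a closed manifold $N_t$. We assume $N_t$ is connected; $N^\circ$ need not be.

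Fix a cutoff $\chi$ equal to $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define $f_{t,R}:N_t\to M_t$ to be $f_L$ on $\{\rho\le Rt\}$, $f_0$ on $\{\rho\ge2Rt\}$, and
$$\exp_\iota\big(\chi(r/Rt)\,v_0+(1-\chi(r/Rt))\,v_L^t\big)$$
in between, where $v_L^t$ is the dilate of $v_L$. Put $f_t=f_{t,R_t}$, where $R_t\to\infty$ and $tR_t\to0$, and let $\theta_t=\arg\int_{N_t}f_t^*\Omega_t$.

A *desingularization* is a family of SL immersions
$$F_t=\exp_{f_t}v_t:\ N_t\to(M_t,\omega_t,e^{-i\theta_t}\Omega_t),\qquad v_t=o(\rho),$$
defined for all small $t$. In particular, $F_t\to f_0$ on compact subsets of $N^\circ$ and $F_t\to f_L$ on compact subsets of $L$. If $\iota,f_0,f_L$ are embeddings, so is $F_t$ for small $t$.

**The period condition.** Consider $(p,\Theta_t)=(2,\omega_t)$ and $(m,\operatorname{Im}(e^{-i\theta_t}\Omega_t))$.

> **(P)** In both cases $f_t^*\Theta_t$ is exact for small $t$. Moreover, whenever a fixed $(p-1)$-cycle $z$ in the core of $L$ bounds a chain $Z$ in $N_t$, we have $t^{-p}\int_Zf_t^*\Theta_t\to0$.

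It suffices to test a basis of $\ker(H_{p-1}(L)\to H_{p-1}(N_t))$. For $p=m$ exactness is automatic, and this kernel has dimension $b_0(N^\circ)-1$. So for connected $N^\circ$ only $\omega_t$ matters. Neither (P) nor the notion of desingularization depends on $R_t$ (see §3).

### 1.3 Results

Let $\ell(\sigma)$ be the number of eigenvalues of the Laplacian on functions on $\Sigma$ lying in $\big(0,(2-\sigma)(m-\sigma)\big]$, counted with multiplicity. Write the first positive eigenvalue as $\gamma_1(\gamma_1+m-2)$ with $\gamma_1>0$. Then
$$\ell(\sigma)=0\iff\sigma>2-\gamma_1,$$
which always holds for $\sigma$ close to $2$.

**Theorem A.** *Suppose the degeneration and $L$ have order $\sigma\in(0,2]$. Put $\ell=\ell(\sigma)$.*

1. *If $\sigma>2-\gamma_1$, a desingularization exists if and only if (P) holds.*
2. *For arbitrary $\sigma$, let $U\subset M^\circ$ be an open set such that $f_0^{-1}(U)$ meets every component of $N^\circ$ and is embedded by $f_0$. There are $\varphi_1,\dots,\varphi_\ell\in C_c^\infty(U)$, independent of $t$, such that (P) holds if and only if a desingularization exists for the Kähler forms $\omega_t+\sum_js_j(t)\,dd^c\varphi_j$, for some $s(t)\to0$.*

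**Theorem B (the rate condition is necessary).** *Suppose the degeneration has order $\sigma$ with $2-\gamma_1<\sigma<2$, and $H^1(N^\circ)\to H^1(\Sigma)$ is injective. Assume no rate for $L$. Then a desingularization exists if and only if $L$ has order $\sigma$ and (P) holds. Moreover, Theorem A(1) is false in general at $\sigma=2-\gamma_1$.*

**Theorem C.** *Let $X_0=\{P_0=0\}\subset\mathbb{CP}^{m+1}$ be a real hypersurface of degree $m+2$ whose singularities are nodes. Let $N_0$ be a component of $X_0(\mathbb R)$ containing a node. Suppose that at each node on $N_0$ the real Hessian has signature $(p,q)$ with $p,q\ge2$. Let $P_1$ be any **complex** form of degree $m+2$ that vanishes at no node.*

*Then for **every** small $\varepsilon\in\mathbb C^*$, the manifold $X_\varepsilon=\{P_0+\varepsilon P_1=0\}$, with its Ricci-flat metric in the hyperplane class, contains a smooth compact embedded SL $N_\varepsilon$ of some phase. As $\varepsilon\to0$, $N_\varepsilon\to N_0$ in Hausdorff distance and smoothly away from the nodes. Topologically, a neighbourhood of each node of $N_0$ is replaced by $D^p\times S^{q-1}$ or $S^{p-1}\times D^q$.*

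By Bertini's theorem, such $X_0$ exist for all $p,q\ge2$ with $p+q=m+1$.

**What is new.** Theorem A(1) removes Chan's restrictions on dimension and connectedness, replaces both of his decay bounds by the sharp one, and is an equivalence. It allows non-exact $L$ and bubbles of rate $-2$. It needs no rate at the singular points, so logarithmic convergence (cf. [CL]) is allowed.

For smooth $M_0$, Theorem A(1) also weakens the hypotheses of Imagi's existence theorem, although I do not prove his smooth dependence on parameters. To my knowledge, Theorems A(2) and B are new even for smooth $M_0$. Note that the perturbed metrics in A(2) are only almost Calabi–Yau. Theorem C has no unverified analytic hypothesis; for $m=3$ compare [C2].

**Relation to Chan's theorem.** By [C1, §8], Chan's Calabi–Yau structures differ from his glued ones by $O((t/\rho)^3)$. The glued ones differ from $(\omega_0,\Omega_0)$ only for $r\le2t^\alpha$, and there by $O(r^\nu)+O((t/r)^3)$. His inequalities (8.13) imply $\alpha\nu>2(1-\alpha)$, so his family has order $2$.

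His Lagrangian [C1, Prop. 7.2] is $o(\rho)$-close to $f_t$, which gives (P) by §3. That Lagrangian exists whenever the ends of $L$ are graphs of exact forms. Thus Theorem A(1) contains his theorem. In its statement, $\kappa<-3/2$ can be replaced by $\kappa<-1$, or by $\kappa<\min(\gamma_1-1,1)$ for exact ends.

**Method.** We use weights of *positive* growth, and allow deformations by closed, non-exact forms. This makes the operator uniformly surjective even for disconnected $N^\circ$, and a very crude approximate solution then suffices. Weighted spaces were used for SL gluing in [P, I]. Patching inverses with logarithmic cutoffs is a standard device. The idea of removing obstructions by varying the Kähler form comes from Joyce's genericity discussion in [J2].

## 2. Linear theory

This section is purely Riemannian, in dimension $n\ge3$. Let $h_0$ on $N^\circ$ and $h_L$ on $L$ approach a cone metric on $C$ with errors $o(1)$ and $O(r^{-\sigma})$ respectively. Let $h_t$ be metrics on $N_t$ with
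$$h_t=h_0+o(1)\ \text{ on }\{\rho\ge t^{3/4}\},\qquad h_t=t^2h_L+o(1)\ \text{ on }\{\rho\le t^{1/4}\}.\tag{2.1}$$

Let $\|T\|_{k,w}$ be the supremum over $x$ of $w(x)^{-1}$ times the scale-invariant $C^{k,1/2}$ norm of $T$ on the ball $B(x,c\rho(x))$, with $c$ small and fixed. Write $\mathcal C^k_\delta$ for the space with $w=\rho^\delta$. Closedness of a Hölder form is meant in the sense of distributions.

Fix $\delta\in(0,2)$ such that $\delta(\delta+n-2)$ is not an eigenvalue of $\Delta_\Sigma$. Let $\ell$ be the number of eigenvalues in $(0,\delta(\delta+n-2))$. We use these standard facts about $\Delta:\mathcal C^2_\delta\to\mathcal C^0_{\delta-2}$ [LM, Ma].

- **(L1)** On $C$ it is an isomorphism.
- **(L2)** On $L$ it is surjective and Fredholm. With a weight in $(2-n,0)$ in place of $\delta$, it is an isomorphism.
- **(L3)** On $N^\circ$ it is Fredholm of index $-b_0(\Sigma)-\ell$.

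No convergence rate is needed in (L3). Indeed, (L1) and a Neumann series invert $\Delta$ near the tips, and patching with an interior parametrix shows that it is Fredholm. The index is constant along the segment from $h_0$ to a metric that is exactly conical near the tips.

We also use the de Rham theorem with estimates, which follows from the Poincaré lemma and the Mayer–Vietoris argument.

- **(dR)** On a fixed compact manifold with boundary, a smooth exact form $\psi$ has a smooth primitive of $C^{0,1/2}$ norm at most $C\|\psi\|_{C^{0,1/2}}$. If $\psi$ is supported in a fixed compact subset of the interior and is trivial in compactly supported cohomology, the primitive can be taken compactly supported in the interior.

**Lemma 1.** *Let $U'\subset N^\circ$ be an open set meeting every component. There are smooth 1-forms $\zeta_1,\dots,\zeta_\ell$, compactly supported in $U'$, with the following property. On either $N^\circ$ or $L$, each 1-form $\eta\in\mathcal C^0_{\delta-1}$ can be written*
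$$\eta=\xi+*^{-1}\Xi+\sum s_j\zeta_j\qquad(s=0\text{ on }L),$$
*with $\xi$ exact and $\Xi$ a closed $(n-1)$-form. On the ends, $\xi=du$ and $\Xi=dy$. The quantities $\xi,\Xi\in\mathcal C^0_{\delta-1}$, $u,y\in\mathcal C^0_\delta$ and $s$ depend linearly and boundedly on $\eta$.*

*Proof.* Take a uniformly locally finite partition of unity $\phi_i$ on balls of radius comparable to $\rho$. Solve $\Delta u_i=d^*(\phi_i\eta)$ with zero boundary values on slightly larger balls, using [GT, Thms. 8.33–8.34]. Cut off each $u_i$ outside $\operatorname{supp}\phi_i$ and sum. This gives $u'\in\mathcal C^1_\delta$, bounded linearly in $\eta$, with
$$f:=d^*(\eta-du')\in\mathcal C^0_{\delta-2}.$$

*On $N^\circ$.* Let $\mathcal Z\subset\mathcal C^0_{\delta-2}$ consist of the functions with zero integral on each component. Boundary terms at radius $r$ are $O(r^{\delta+n-2})$, so $f\in\mathcal Z$. Let $E$ be spanned by cutoff functions, one for each end, equal to $1$ near that tip and $0$ near the others.

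By (L3), $\Delta:\mathcal C^2_\delta\oplus E\to\mathcal C^0_{\delta-2}$ has index $-\ell$. Integration by parts shows that its kernel consists of the locally constant functions and that its image $\mathcal I$ lies in $\mathcal Z$. Hence $\mathcal I$ has codimension $\ell$ in $\mathcal Z$.

Next, $\mathcal I+C_c^\infty=\mathcal C^0_{\delta-2}$. To see this, solve the Poisson equation near the tips and cut off, leaving a compactly supported error. Then solve a Dirichlet problem on a larger compact domain and cut off where the solution is harmonic.

We claim that $\mathcal I+d^*C_c^\infty(T^*U')=\mathcal Z$. Let a continuous functional on $\mathcal C^0_{\delta-2}$ annihilate the left side. As a distribution it is a harmonic function whose differential vanishes on $U'$. By unique continuation it is locally constant. After subtracting a combination of the component integrals, it vanishes on $\mathcal I+C_c^\infty$, hence identically. So the functional annihilates $\mathcal Z$, which proves the claim.

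Choose the $\zeta_j$ so that the $d^*\zeta_j$ span a complement of $\mathcal I$ in $\mathcal Z$. Write $f=\Delta u''+\sum s_jd^*\zeta_j$, and set
$$\xi=d(u'+u''),\qquad\Xi=*\Big(\eta-\xi-\sum s_j\zeta_j\Big).$$
On each end, let $u$ be $u'+u''$ minus its limit at the tip, and let $y=\int_0^r(\partial_r\lrcorner\,\Xi)\,dr$. Since $\delta+n-2>0$, the integral converges, $dy=\Xi$, and $y\in\mathcal C^0_\delta$.

*On $L$.* Solve $\Delta u''=f$ by (L2). Put $u=u'+u''$, $\xi=du$ and $\Xi=*(\eta-du)$. The fluxes of $\Xi$ through the ends sum to zero on each component of $L$. We now remove these fluxes.

Given a constant $c_j$ for each end, (L2) provides a harmonic function $u_c$ with $u_c-c_j=O(r^b)$ on the $j$-th end, for every $b\in(2-n,0)$. Integration by parts gives
$$\int_L|du_c|^2=\sum_jc_j\operatorname{Flux}_j(*du_c).$$
So the fluxes all vanish only if $u_c$ is locally constant. By counting dimensions, every flux vector that sums to zero on each component is attained.

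Adding a suitable $u_c$ to $u$ therefore makes $\Xi|_{r=1}$ exact. Let $y_1$ be its Hodge-theoretic primitive on $\Sigma$, and take $y=y_1+\int_1^r(\partial_r\lrcorner\,\Xi)\,dr$. ∎

From now on put
$$\tau=2-\delta,\qquad W=(t/\rho)^\tau\le1,\qquad [\![\beta]\!]=\|\beta\|_{0,\rho W}+\|d\beta\|_{0,W}.$$
Note that $\rho W=t^\tau\rho^{\delta-1}$.

**Proposition 2.** *For small $t$ there is a linear map $G_t:(\beta_1,\beta_2)\mapsto(\alpha,s)$, defined on pairs of forms of degrees $1$ and $n-1$ on $N_t$, such that*
$$d\Big(\alpha+\sum s_j\zeta_j\Big)=d\beta_1,\qquad d{*\alpha}=d\beta_2,$$
$$\|\alpha\|_{1,\rho W}+t^{-\tau}|s|\le C\big([\![\beta_1]\!]+[\![\beta_2]\!]\big),$$
*with $C$ independent of $t$. If $\ell=0$, $\beta_1=0$ and every component of $L$ has one end, then $\alpha$ is exact.*

*Proof.* Consider the map
$$T_t(\xi,\Xi,s)=\xi+*^{-1}\Xi+\sum s_j\zeta_j,$$
defined on closed forms $\xi,\Xi\in\mathcal C^0_{\delta-1}(N_t)$ and $s\in\mathbb R^\ell$. We first show that it has a uniformly bounded right inverse.

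Split $\eta=\eta_0+\eta_L$, with $\eta_0=\chi(\rho/\sqrt t)\eta$. Apply Lemma 1 to $\eta_0$ on $N^\circ$ and to $\eta_L$ on $(L,t^2h_L)$. Its constants are invariant under scaling. Choose cutoffs $\chi_0,\chi_L$, functions of $\log\rho/\log t$, such that:

- $\chi_0=0$ for $\rho\le t^{3/4}$ and $\chi_0=1$ for $\rho\ge t^{5/8}$;
- $\chi_L=1$ for $\rho\le t^{3/8}$ and $\chi_L=0$ for $\rho\ge t^{1/4}$.

Their differentials are $O(\rho^{-1}|\log t|^{-1})$. Summing over $i\in\{0,L\}$, define the closed forms
$$\xi=\sum(\chi_i\xi_i+u_i\,d\chi_i),\qquad\Xi=\sum(\chi_i\Xi_i+d\chi_i\wedge y_i).$$
Then
$$T_t(\xi,\Xi,s)-\eta=\sum\Big(u_i\,d\chi_i+*^{-1}(d\chi_i\wedge y_i)+\chi_i(*^{-1}-*_i^{-1})\Xi_i\Big).$$
By the cutoff estimate and (2.1), this has norm $o(1)\|\eta\|$ in $\mathcal C^0_{\delta-1}$. A Neumann series gives the right inverse.

Now write $\beta_1-*^{-1}\beta_2=T_t(\xi,\Xi,s)$ and put
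$$\alpha=\beta_1-\xi-\sum s_j\zeta_j=*^{-1}(\beta_2+\Xi).$$
Both equations hold, and $\|\alpha\|_{0,\rho W}+t^{-\tau}|s|$ is bounded as required. Interior Schauder estimates for $d+d^*$ give the bound on $\|\alpha\|_{1,\rho W}$.

For the last assertion, note that $\xi_0$ has a global primitive equal to $c_j+u_0$ on the $j$-th end. If each component of $L$ has one end, then $c_j+\chi_0u_0$ extends over that component by the constant $c_j$. Also $\chi_Lu_L$ is globally defined. So every $\xi$ constructed above is exact. ∎

For an exact $p$-form $\psi$ on $N_t$, let $\Pi(\psi)=\max_j|\int_{Z_j}\psi|$. Here the $\partial Z_j=z_j$ are fixed cycles in the core of $L$ forming a basis of $\ker(H_{p-1}(L)\to H_{p-1}(N_t))$.

**Lemma 3.** *For $p\ge2$, every smooth exact $p$-form $\psi$ on $N_t$ has a smooth primitive $e$ with*
$$[\![e]\!]\le C\big(\|\psi\|_{0,W}+t^{-p}\Pi(\psi)\big).$$

*Proof.* Let $B$ denote the bracket, and let $\psi=d\tilde e$. Apply (dR) on the fixed manifold $K=\{\rho\le3t\}\subset L$. This gives a primitive $e'$ on $K$ of norm at most $Ct^pB$ with respect to $h_L$.

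The periods of $\tilde e-e'$ over the $z_j$ are at most $Ct^pB$. Add to $e'$ a combination of fixed closed forms so that these periods vanish; the bound persists. The class of $\tilde e-e'$ now annihilates the kernel above, so it extends to $N_t$. After changing $\tilde e$ by a closed form, we may assume $\tilde e=e'$ on $K$.

Put $e_1=(1-\chi(\rho/t))e'$. Then $[\![e_1]\!]\le CB$, and $\psi_1=\psi-de_1$ vanishes on the core of $L$. On the neck, $\psi_1$ has the primitive $\int_t^r(\partial_r\lrcorner\,\psi_1)\,dr$. Since $p>\tau$, its scale-invariant Hölder norm at radius $r$ is at most
$$CB\,r^{1-p}\int_t^rx^{p-1}(t/x)^\tau dx\le CB\,rW.$$
Cut it off on $1/2\le r\le1$ to obtain $e_2$.

The form $\psi_2=\psi_1-de_2$ is supported in $\{\rho\ge1/2\}$ and has norm at most $Ct^\tau B$. Its primitive $\tilde e-e_1-e_2$ vanishes on the core of $L$, so $[\psi_2]=0$ in $H_c^p(N^\circ)\cong H_c^p(\{\rho>1/4\})$. By (dR), it has a primitive $e_3$ supported in $\{\rho>1/4\}$, of norm at most $Ct^\tau B$. Take $e=e_1+e_2+e_3$. ∎

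## 3. Proof of Theorem A

**The phase.** By homotopy invariance, we may compute $\theta_t$ using $f_{t,R}$ with $R$ fixed. The region $\rho\le2Rt$ contributes $O(t^m)$ to $\int f_{t,R}^*\Omega_t$. By (D1), the rest contributes $O(t^\sigma)$ to the imaginary part. The real part has a positive limit, so $\theta_t=O(t^\sigma)$. This uses no rate for $L$.

We may therefore replace $\Omega_t$ by $e^{-i\theta_t}\Omega_t$ and retain (D1) and (D2). Write $\Theta^1_t=\omega_t$ and $\Theta^2_t=-\operatorname{Im}\Omega_t$.

**Necessity.** Let $F=\exp_{f_t}v$, let $\Theta$ be a closed $p$-form, and put $H(x,\lambda)=\exp_{f_t(x)}\lambda v(x)$. Then
$$F^*\Theta-f_t^*\Theta=dA,\qquad A=\int_0^1\partial_\lambda\lrcorner\,H^*\Theta\;d\lambda.\tag{3.1}$$
If $\Theta=\Theta_t^i$ and $v=o(\rho)$, then $A=o(\rho)$. Hence $\int_zA=o(t^p)$ for each fixed cycle $z$ in $L$, and (P) holds for $f_t$ if and only if it holds for $F$.

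Different choices of $R_t$ give maps that are $o(\rho)$-close, so this proves independence of $R_t$. It also proves necessity in (1). In (2), the added term has a primitive vanishing near the core of $Y$, so the same argument applies.

**The approximate solution.** Assume (P). Choose $\tau\in(0,\sigma)$ so close to $\sigma$ that $\delta=2-\tau$ is admissible in §2, with $\ell=\ell(\sigma)$.

Fix a large $R$. On $\{\rho\ge2Rt\}$ we have
$$f_{t,R}^*\Theta^i_t=f_0^*(\Theta_t^i-\Theta_0^i)=O((t/\rho)^\sigma)=O(R^{\tau-\sigma}W).$$
The region $\{\rho\le2Rt\}$ is a fixed compact subset of $L$. There the rescaled $v_0$ tends to zero, so by (D2) the rescaled form $f_{t,R}^*\Theta^i_t$ converges smoothly as $t\to0$. The limit vanishes for $r\le R$. It is $O(R^{-\sigma})$ for $R\le r\le2R$, since $Y$ and $L$ have order $\sigma$ and $C$ is SL. Thus
$$\limsup_{t\to0}\|f_{t,R}^*\Theta_t^i\|_{k,W}\le C_kR^{\tau-\sigma}.$$
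Letting $R_t\to\infty$ sufficiently slowly gives $f_t^*\Theta^i_t=o(W)$.

Write $f_t^*\operatorname{Re}\Omega_t=b_t\operatorname{vol}_{f_t^*g_t}$ and set $h_t=b_t^{2/(m-2)}f_t^*g_t$. Define $h_0$ and $h_L$ likewise. On the cone the conformal factor is locally constant and plays no role.

These metrics satisfy (2.1). Indeed, (D2) applies on $\{\rho\le Rt\}$ and (D1) on $\{\rho\ge1/R\}$. In between, all the data are uniformly close to those of the cone when $R$ is large and $t$ is small. For the same reason, all the data have uniformly bounded geometry on balls of radius $c\rho$ rescaled to unit size.

Lemma 3 and (P) now give forms $e_1,e_2$ with
$$de_i=f_t^*\Theta_t^i,\qquad[\![e_i]\!]\to0.$$

**The potentials.** If $\ell>0$, take $U'=f_0^{-1}(U)$ in Lemma 1. The complex structure maps the tangent bundle of a Lagrangian onto its normal bundle. By prescribing normal derivatives, we can therefore choose $\varphi_j\in C_c^\infty(U)$ with $f_0^*d^c\varphi_j=\zeta_j$ on $N^\circ$. With $d^c$ taken on $M_t$, (D1) gives $f_t^*d^c\varphi_j\to\zeta_j$ smoothly. Put $\omega_{t,s}=\omega_t+\sum s_jdd^c\varphi_j$, which is Kähler for small $s$.

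**The nonlinear equation.** For a 1-form $\alpha$, let $v=-J_t\,df_t(\alpha^\sharp)$, with $\sharp$ taken using $f_t^*g_t$. Let $F_\alpha=\exp_{f_t}v$. Since $\omega_t=g_t(J_t\cdot,\cdot)$ and $\Omega_t$ has type $(m,0)$,
$$f_t^*(v\lrcorner\,\Theta_t^1)=\alpha,\qquad f_t^*(v\lrcorner\,\Theta_t^2)=\alpha^\sharp\lrcorner\,f_t^*\operatorname{Re}\Omega_t=*_{h_t}\alpha.\tag{3.2}$$
Let $A_i(\alpha)$ be the form (3.1) for $\Theta^i_t$, and define
$$\mathcal Q_1=A_1(\alpha)-\alpha+\sum s_j(F_\alpha^*d^c\varphi_j-\zeta_j),\qquad\mathcal Q_2=A_2(\alpha)-*\alpha.$$
Then
$$F_\alpha^*\omega_{t,s}=d\Big(e_1+\alpha+\sum s_j\zeta_j+\mathcal Q_1\Big),\qquad F_\alpha^*\Theta_t^2=d(e_2+*\alpha+\mathcal Q_2).\tag{3.3}$$
For $\alpha\in C^{1,1/2}$ these identities hold distributionally, by approximation.

Both $\mathcal Q_i$ and $d\mathcal Q_i$ are smooth pointwise functions of $(\alpha,\nabla\alpha,s)$. For $d\mathcal Q_i$ this follows from (3.3), so no derivative is lost. On rescaled balls these functions have uniformly bounded derivatives, and they vanish at the origin. By (3.2), their linear parts vanish too, apart from the terms coming from $s_j(f_t^*d^c\varphi_j-\zeta_j)$.

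Give $x=(\alpha,s)$ the norm $\|\alpha\|_{1,\rho W}+t^{-\tau}|s|$. We have $W^2\le W$, and $W$ is comparable to $t^\tau$ on the supports of the $\varphi_j$. Taylor's theorem therefore gives, on a fixed small ball,
$$[\![\mathcal Q_i(x)-\mathcal Q_i(x')]\!]\le C\big(o(1)+\|x\|+\|x'\|\big)\|x-x'\|.$$
By Proposition 2, for small $t$ the map
$$x\longmapsto-G_t\big(e_1+\mathcal Q_1(x),\ e_2+\mathcal Q_2(x)\big)$$
is a contraction of a fixed small ball. Its fixed point satisfies $\|x\|\le C([\![e_1]\!]+[\![e_2]\!])\to0$. By (3.3), $F_\alpha$ is SL for $(\omega_{t,s},\Omega_t)$, and $s=o(t^\tau)$.

On each rescaled ball, $\alpha$ is small in $C^{1,1/2}$ and solves a first-order system with uniformly smooth coefficients. The linearization is a small perturbation of the overdetermined elliptic operator $(d,d*)$. Difference quotients and Schauder estimates give uniform $C^k$ bounds for all $k$, and interpolation gives $\alpha=o(\rho)$.

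This proves (2), and (1) is the case $\ell=0$. ∎

## 4. Proof of Theorem B

By Theorem A and the necessity argument of §3, it remains to show that a desingularization forces $L$ to have order $\sigma$. Take $\delta=2-\sigma$, so that $\ell=0$.

**An estimate on $N^\circ$.** We claim that every smooth compactly supported 1-form $\alpha$ satisfies
$$\|\alpha\|_{\mathcal C^1_{\delta-1}}\le C\big(\|d\alpha\|_{\mathcal C^0_{\delta-2}}+\|d^*\alpha\|_{\mathcal C^0_{\delta-2}}\big)=:CB.\tag{4.1}$$

Integrate $d\alpha$ radially from the tips, cut off on $1/2\le r\le1$, and apply (dR) to the remainder. This gives a compactly supported $\beta$ with $d\beta=d\alpha$ and $\|\beta\|_{\mathcal C^0_{\delta-1}}\le CB$. The closed form $\alpha-\beta$ restricts to zero in $H^1(\Sigma)$. By hypothesis it equals $du$, with $u$ locally constant near the tips.

Lemma 1 and its proof give bounded functions $u_1,u_2$ with $\Delta u_1=d^*\beta$, $\Delta u_2=d^*\alpha$ and $\|du_i\|_{\mathcal C^0_{\delta-1}}\le CB$. The function $u+u_1-u_2$ is harmonic, and integration by parts shows it is locally constant. Thus $\alpha=\beta+du_2-du_1$, and Schauder estimates give (4.1).

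**Decay of the bubble.** Let $F_t$ be a desingularization, with the phase normalized as in §3. Given $\epsilon>0$, take $R$ large and $t$ small. Over $\{\rho\ge Rt\}$, we can then reparametrize $F_t$ as the normal graph over $f_0$ in $(M^\circ,g_0)$ of a 1-form $\alpha_t$ with $\|\alpha_t\|_{1,\rho}\le\epsilon$.

By (D1) and Taylor's theorem, the SL equations read
$$(d\alpha_t,\,d{*\alpha_t})=b\cdot\rho^{-1}\alpha_t+b'\cdot\nabla\alpha_t+E_t,\tag{4.2}$$
where $\|b\|_{\mathcal C^0_0}+\|b'\|_{\mathcal C^0_0}\le C\epsilon$ and $\|E_t\|_{\mathcal C^0_{-\sigma}}\le Ct^\sigma$.

Apply (4.1) to $\tilde\alpha_t=\chi(\rho/Rt)\alpha_t$. The terms containing $d\chi$ are bounded and supported in $Rt\le r\le2Rt$. Hence
$$\|\tilde\alpha_t\|_{\mathcal C^1_{1-\sigma}}\le C\epsilon\|\tilde\alpha_t\|_{\mathcal C^1_{1-\sigma}}+C(Rt)^\sigma.$$
Fix $\epsilon$ with $C\epsilon<1/2$, fix the corresponding $R$, and absorb the first term.

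Now dilate by $t^{-1}$ and let $t\to0$. The rescaled $\alpha_t$ converge to the form $\alpha_L$ that describes $L$ as a normal graph over $C$. Therefore $\alpha_L\in\mathcal C^1_{1-\sigma}$. It satisfies an equation of the form (4.2) on $C$, with $b,b'=o(1)$ and inhomogeneous term $O(r^{-\sigma})$. Schauder estimates give $\alpha_L=O(r^{1-\sigma})$, as required.

**Failure at the threshold.** Take the constant family given by the Ricci-flat Fermat quintic, with its real locus $\mathbb{RP}^3$. Regard one real point as a conical point, with $Y=\mathbb C^3$ and $\Sigma=S^2$. Then $\gamma_1=1$, and the degeneration has every order.

The plane $L=\mathbb R^3+i(1,0,0)$ has order $1=2-\gamma_1$ and no larger order. Condition (P) holds, because $f_t$ is homotopic to the inclusion and $L$ is contractible. Since $H^1(N^\circ)=0$, the first part of the theorem with $\sigma=3/2$ excludes a desingularization. ∎

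## 5. Ricci-flat degenerations

Related ambient gluing results appear in [AS, HS, B]. The form we need follows quickly from §2.

**Proposition 4.** *Let $(M_t,\omega_t,\Omega_t)$ be a connected degeneration of order $\sigma>1$, with $M^\circ$ and $Y$ Calabi–Yau. Let $1<\tau<\sigma$. The Ricci-flat Kähler form in $[\omega_t]$ is $\omega_t+dd^cu_t$, where $du_t=o(\rho(t/\rho)^\tau)$. In particular, the Ricci-flat structures form a degeneration of order $\tau$.*

*Proof.* Apply §2 to $(M^\circ,Y,M_t)$, with $n=2m$ and $\delta=2-\tau<1$. The link $\Gamma$ has $\operatorname{Ric}=2m-2$. By Lichnerowicz's theorem its first positive eigenvalue is at least $2m-1$, so $\ell=0$.

Each component of $Y$ has one end, by the Cheeger–Gromoll splitting theorem. Thus $M^\circ$ is connected, and Lemma 3 involves no periods in top degree. Lemma 3 and Proposition 2 therefore solve $\Delta u=f$, for smooth $f$ of integral zero, with
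$$\|du\|_{1,\rho W}\le C\|f\|_{0,W}.$$

Put $e^{H_t}=|\Omega_t|^2_{g_t}/|\Omega_0|_{g_0}^2$, where the denominator is a constant. By (D1) and (D2), $H_t=O((t/\rho)^\sigma)$ and $H_t\to0$ on compact subsets of $Y$. Hence $H_t=o(W)$. Choose $c_t$ with $\int(c_te^{H_t}-1)\omega_t^m=0$. Then $c_t-1=o(t^\tau)$, so $c_te^{H_t}-1=o(W)$.

The Monge–Ampère equation is
$$m\,dd^cu\wedge\omega_t^{m-1}=(c_te^{H_t}-1)\omega_t^m-\sum_{j\ge2}\binom mj(dd^cu)^j\wedge\omega_t^{m-j}.$$
The right side has integral zero for every $u$. Since $W\le1$, Picard iteration from $u=0$ converges to a solution with $\|du\|_{1,\rho W}\to0$.

Bootstrapping on rescaled balls gives $dd^cu=O(1)$. The equation can then be read as a linear elliptic equation for $u$, with uniformly smooth coefficients and right side $o(W)$. Schauder estimates for $u-u(x)$ on the ball about $x$ give $du=o(\rho W)$. ∎

## 6. Proof of Theorem C

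It suffices to show that every sequence $\varepsilon\to0$ has a subsequence along which the conclusion holds. So assume $\varepsilon/|\varepsilon|$ converges, and put $t=|\varepsilon|^{(m-1)/2m}$.

Let $Q=\sum z_j^2$ on $\mathbb C^{m+1}$, and let $Y_\mu=\{Q=\mu\}$. With a suitable normalization of $d^c$, the Calabi–Yau cone metric on $Y_0$ is $dd^cr^2$, where $r^2=|z|^{2(m-1)/m}$. The map
$$\Phi_\mu(z)=z+\frac{\mu\bar z}{2|z|^2}$$
identifies the ends of $Y_0$ and $Y_\mu$. Stenzel's Calabi–Yau metric on $Y_\mu$ is $dd^cu_\mu$, where $u_\mu$ is a function of $|z|^2$ and $\Phi_\mu^*u_\mu-r^2=O(|\mu|^{(m-1)/m})$. The structure approaches the cone at rate $-2m/(m-1)$; see [S, CH].

**Step 1: the central fibre.** By [HS, Thm. 1.4 and Cor. 1.5], the singular Ricci-flat metric $\omega_0$ on $X_0$ has the following form. It has bounded local potentials, and near each node it equals $dd^cr^2+O(r^\lambda)$ for some $\lambda>0$, after a biholomorphism with the germ of $Y_0$.

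Choose Morse coordinates in which $-P_0/P_1=Q$. Any automorphism of the germ of $Y_0$ is a linear automorphism composed with one of the form $z+O(|z|^2)$. So after a linear change of coordinates, and after decreasing $\lambda$, we have near each node
$$X_\varepsilon=\{Q=\varepsilon/c\},\qquad\omega_0=dd^cr^2+O(r^\lambda),$$
for some $c\in\mathbb C^*$ depending on the node.

A bounded local potential minus $r^2$ has cone Laplacian $O(r^\lambda)$. By (L1), which holds for every noncritical weight, and separation of variables, it is a sum of homogeneous harmonic functions of degrees in $[0,2]$ plus $O(r^{2+\lambda})$. Here we decrease $\lambda$ again if needed.

Its $dd^c$ is $o(1)$, so each homogeneous term is pluriharmonic. The punctured cone is simply connected and $Y_0$ is normal. These terms are therefore real parts of ambient holomorphic functions. Modifying the Fubini–Study form by $dd^c$ of cut-off local potentials, we obtain
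$$\omega_0=\omega'+dd^c\phi_0,\qquad\phi_0=r^2+O(r^{2+\lambda})\ \text{ near each node}.$$
Here $\omega'$ is a closed $(1,1)$-form on $\mathbb{CP}^{m+1}$, in the hyperplane class, that vanishes near the nodes.

Complex conjugation is an isometry, by uniqueness of $\omega_0$. Thus $N^\circ=N_0\setminus\{\text{nodes}\}$ is SL for the real Poincaré residue $\Omega_0$.

At a real node, the linear part of conjugation preserves $Y_0$ and its metric, hence $|z|$ on $Y_0$. It therefore has the form $z\mapsto e^{i\theta}A\bar z$, with $A$ real orthogonal and $A^2=1$. After a real orthogonal transformation and a phase rotation, it becomes $(z',z'')\mapsto(\bar z',-\bar z'')$ on $\mathbb C^p\times\mathbb C^q$. The rescaled involutions converge smoothly to this one, so $N^\circ$ is asymptotic to
$$C=\{(ax,iay):a>0,\ x\in S^{p-1},\ y\in S^{q-1}\}.$$
The links are connected, so $N^\circ$ is connected.

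**Step 2: the degeneration.** Identify $X_0$, minus neighbourhoods of the nodes of radius comparable to $t$, with a subset of $X_\varepsilon$. Use $\Phi_{\varepsilon/c}$ near the nodes and extend smoothly in $\varepsilon$ elsewhere. The complex structures and Poincaré residues then differ by $O((t/\rho)^{2m/(m-1)})$. At each node, the rescalings of $X_\varepsilon$ converge to $Y_\mu$, where $\mu=\lim\varepsilon/(c|\varepsilon|)$.

Put $\omega_t=\omega'+dd^c\phi_t$, where $\phi_t=\phi_0$ away from the nodes, and near them
$$\phi_t=\chi_t\phi_0+(1-\chi_t)u_{\varepsilon/c},\qquad\chi_t=\chi\big(r/(t|\log t|)\big).$$
For $t\le r\le2t|\log t|$ we have $r^\lambda\le C(t/r)^2$. Hence (D1) holds with $\sigma=2$. Condition (D2) is immediate, and $\omega_t$ is positive for small $t$.

By Proposition 4, the Ricci-flat forms are $\omega'+dd^c\tilde\phi_t$ with $d(\tilde\phi_t-\phi_t)=o(\rho)$. They form a degeneration of every order less than $2$.

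**Step 3: the local models.** We use the $SO(p)\times SO(q)$-invariant ansatz of [IM, HaS]. For a curve in the conic $a^2-b^2=\mu$, set
$$L=\{(ax,iby):\ (a,b)\text{ on the curve},\ x\in S^{p-1},\ y\in S^{q-1}\}\subset Y_\mu.$$
The form $d^cu_\mu$ restricts to a function of $|a|^2+|b|^2$ times $\operatorname{Im}(\bar a\,da+\bar b\,db)$. This is pulled back from the curve, so $L$ is Lagrangian.

With $w=a^2$, the holomorphic volume form restricts to a constant times
$$a^{p-2}b^{q-2}\,dw\wedge\operatorname{vol}_{S^{p-1}}\wedge\operatorname{vol}_{S^{q-1}}.$$
The constant is the same as on $C$, so it is real. Thus $L$ is SL when $w$ follows a horizontal trajectory of the quadratic differential
$$w^{p-2}(w-\mu)^{q-2}\,dw^2.$$

There is such a trajectory that starts at $0$ or $\mu$, avoids both afterwards, and tends to infinity with $\arg w\to0$. For $m=3$, take a horizontal ray. For $m\ge4$, the positive real axis is an asymptotic direction at infinity. For a nonconstant polynomial differential, each such direction is approached by a trajectory issuing from a zero, namely part of the boundary of an adjacent half-plane domain [St, §§7, 11]. If this trajectory meets the other point of $\{0,\mu\}$, start there instead.

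Suppose it starts at $0$; the other case is symmetric. Near $a=0$, the form $a^{p-1}b^{q-2}da$ has a primitive $\tilde a^p$, where $\tilde a$ is an odd holomorphic coordinate. The trajectory is a ray in $\tilde a$. So it can be parametrized by $a=\varrho A(\varrho^2)$, $\varrho\ge0$, with $A$ smooth and $A(0)\ne0$, while $b$ is a smooth function of $\varrho^2$.

In the coordinates $(\varrho x,y)$, $L$ is therefore a smooth copy of $\mathbb R^p\times S^{q-1}$. It is embedded because $w=z'\cdot z'$ determines the point of the trajectory. The closed form $d^cu_\mu|_L$ vanishes on $\{0\}\times S^{q-1}$, so it is exact.

In a sector about the positive real axis, the trajectory is a level set of the imaginary part of a holomorphic function $w^{(m-1)/2}(1+O(|w|^{-1}))$. Hence $\arg w=O(|w|^{-1})$, and we may choose signs so that $a,b=|w|^{1/2}(1+O(|w|^{-1}))$. Since $|w|$ is comparable to $r^{2m/(m-1)}$, the model $L$ is asymptotic to $C$ and has order $2$.

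Take such a model at each node on $N_0$, and the empty set at the other nodes.

**Step 4: the periods.** Since $N^\circ$ is connected, only the Kähler form must be checked. We have
$$f_0^*\omega'=-d(f_0^*d^c\phi_0).$$
Near the tips, $f_0^*d^c\phi_0$ is closed and $O(r)$, so its periods vanish and it is exact there. Thus $[f_0^*\omega']=0$ in $H_c^2(N^\circ)$. By homotopy invariance, $f_t^*\omega'$ has a primitive supported away from the core of $L$.

The pullback of the Ricci-flat form is therefore exact. For $\partial Z=z$ in the core of $L$,
$$t^{-2}\int_Zf_t^*(\omega'+dd^c\tilde\phi_t)=t^{-2}\int_zf_t^*d^c\tilde\phi_t\ \longrightarrow\ \int_zd^cu_\mu=0.$$
So (P) holds. Theorem A(1), with $\sigma<2$ sufficiently close to $2$, gives the embedded special Lagrangians $N_\varepsilon$. ∎
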